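\documentclass[a4paper,reqno]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ess}{\mathrm{ess}}
\newcommand{\dis}{\mathrm{dis}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Ran}{Range}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{Rank}
\DeclareMathOperator{\supp}{supp}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

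\begin{document}
\title[Superconvergence and spectral inclusion]{Superconvergence and spectral inclusion for the perturbation method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The perturbation method of Hinchcliffe and Strauss locates the spectrum of a self-adjoint operator $A$ from the Galerkin eigenvalues of $A+iP_n$, where the orthogonal projections $P_n$ tend strongly to the identity. We extend their superconvergence theorem from semi-bounded to arbitrary self-adjoint operators, with explicit constants and rates of optimal order. We then disprove their suggestion that the method captures the whole spectrum. If the essential spectrum has at least three points, then the captured set can be any closed set between $\sigma_{\dis}(A)$ and $\sigma(A)$. Finally, a trace formula shows that the whole spectrum is captured under a Hilbert--Schmidt commutator condition. This applies to finite elements and to dissipative barriers for one-dimensional Schr\"odinger operators.

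\vspace{4pt}\noindent\emph{Keywords:} Spectral inclusion, spectral pollution, dissipative perturbation, Galerkin method, superconvergence.

\vspace{4pt}\noindent\emph{2020 Mathematics Subject Classification:} 47A10, 47A55, 47A58, 47A75.
\end{abstract}
\maketitle

\section{Introduction}

The Galerkin method can produce spurious eigenvalues in gaps of the essential spectrum of a self-adjoint operator $A$. One remedy is to add a dissipative term which lifts the genuine eigenvalues into $\C^+$, where pollution does not occur; see \cite{MS,Str}. Hinchcliffe \& Strauss \cite{HS} take this term to be $iP_n$, where $P_n$ projects onto a trial space $\cL_n$, and discretise $A+iP_n$ on a second trial space $\cL_k$. For semi-bounded $A$ and $\lambda\in\sigma_{\dis}(A)$, they approximate $\lambda+i$ with error $\mathcal{O}((\eps_n+\epsilon_k)^2)$ once $k$ is sufficiently large in terms of $n$; see \cite[Theorems 4.6 \& 5.3]{HS}. Here $\eps_n$ is the distance from the eigenspace to $\cL_n$, and $\epsilon_k$ is its distance to $\cL_k$ in the form norm. On numerical evidence they suggest that the method extends to indefinite operators, and that it captures all of $\sigma(A)$. These two questions are the subject of this paper.

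Stepanenko \cite{Ste} proved convergence to discrete eigenvalues, without a rate, for arbitrary self-adjoint $A$. He also proved that expanding barriers capture interior points of the essential spectrum, with a rate, for half-line Schr\"odinger operators with eventually periodic or suitable integrable potentials. Marletta \& Naboko \cite{MN} and Colbrook \& Marletta \cite{CM} showed that no spectrum is lost in a different limit, where the barrier is fixed and the domain is truncated. In the negative direction, Shargorodsky \cite{Sha} constructed operators whose second order relative spectra miss part of the essential spectrum. We use his device of triangular Toeplitz matrices with conformal symbols.

In Section 2, we collect two facts about operators $A+iB$. The first reduces the exponent in the resolvent bound of \cite[Theorem 3.3]{HS} from four to one, apart from a degenerate case.

In Section 3, we treat the discrete spectrum. The main result is Theorem \ref{main}, a non-asymptotic error bound for an arbitrary self-adjoint operator. It contains the eigenvalue estimates of \cite{HS}, and replaces the largeness of $k$ by one explicit inequality. Theorem \ref{twosided} and Example \ref{indef} show that the rates are of optimal order.

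In Section 4, we determine which parts of the spectrum can be lost. The main result is Theorem \ref{limits}. For \emph{every} $A$ with at least three points of essential spectrum, and every closed $F$ with $\sigma_{\dis}(A)\subset F\subset\sigma(A)$, there are nested trial spaces for which the method captures exactly $F$.

In Section 5, we prove a trace formula, Theorem \ref{trace}, which gives a sufficient condition for capturing the whole spectrum. In Section 6, we verify this condition for the Schr\"odinger examples of \cite{HS}, and for barriers with any real potential whose spectrum is not all of $\R$.

We use the following notation. The operator $A$ is self-adjoint, not necessarily semi-bounded, on a separable infinite-dimensional Hilbert space $\cH$. Its spectral measure is $E$, its form is $\fa$, with domain $\Dom(|A|^{1/2})$, and $\cL(\Delta)=\Ran E(\Delta)$. The graph norm is $\|\cdot\|_A$. If $m=\min\sigma(A)$ exists, then $\|u\|_\fa^2=\fa[u]-(m-1)\|u\|^2$. The trace and Hilbert--Schmidt norms are $\|\cdot\|_1$ and $\|\cdot\|_2$. Throughout, $P$ is an orthogonal projection and $Q=I-P$. Eigenvalues are counted with algebraic multiplicity.

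A trial space is a finite-dimensional subspace $\cL_k\subset\Dom(\fa)$. Its orthogonal projection is $P_k$, the operator on $\cL_k$ associated to $\fa$ is $A_k$, and $R_k(z)=(A_k-z)^{-1}P_k$. We allow $k=\infty$, meaning $\cL_\infty=\cH$, $A_\infty=A$ and $R_\infty(z)=R(z)=(A-z)^{-1}$. A sequence of trial spaces is \emph{admissible} if either
\begin{enumerate}
\item[(a)] $A$ is bounded below and $\dist_\fa(u,\cL_k)\to0$ for all $u\in\Dom(\fa)$, or
\item[(b)] $\cL_k\subset\Dom(A)$ and $\dist_A(u,\cL_k)\to0$ for all $u\in\Dom(A)$.
\end{enumerate}
Condition (a) is the hypothesis of \cite{HS}. For semi-bounded $A$ it follows from (b).

\section{The spectra of $A+iB$}

\begin{proposition}\label{encl}
Let $(a,b)\subset\rho(A)$ and let $B$ be self-adjoint with $b^-\le B\le b^+$. If $b^-\le\Im z\le b^+$ and
\[
q(z):=(\Re z-a)(b-\Re z)-(\Im z-b^-)(b^+-\Im z)>0,
\]
then $z\in\rho(A+iB)$ and $\|(A+iB-z)^{-1}\|\le(b-a+b^+-b^-)/q(z)$.
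\end{proposition}
\begin{proof}
After a translation, $b=-a=\alpha$ and $b^+=-b^-=\alpha'$. Then
\[
q(z)=\alpha^2-\alpha'^2-\Re(z^2)\le\alpha^2\quad\text{and}\quad|z|\le\alpha+\alpha'.
\]
Let $u\in\Dom(A)$ be normalised and set $p=\|Au\|\ge\alpha$. We have
\[
\Re\big\langle(A+iB-z)u,(A-iB+\overline z)u\big\rangle=p^2-\|Bu\|^2-\Re(z^2)\ge p^2-\alpha^2+q(z).
\]
Since the middle term below increases with $p$, it follows that
\[
\|(A+iB-z)u\|\ge\frac{p^2-\alpha^2+q(z)}{p+\alpha+2\alpha'}\ge\frac{q(z)}{2\alpha+2\alpha'}.
\]
The same estimate holds for the adjoint.
\end{proof}

The region in Proposition \ref{encl} is that of \cite[Theorem 3.3]{HS}, where the bound is a multiple of $\dist(z,\Gamma)^{-4}$ and $\Gamma$ is the curve $q=0$. Unless $b-a=b^+-b^-$, the gradient of $q$ does not vanish on $\Gamma$, so our bound is of order $\dist(z,\Gamma)^{-1}$. This order is optimal, because points of $\Gamma$ can be eigenvalues.

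The next lemma is the usual Birman--Schwinger reduction. Set
\[
D_k(z)=I+iPR_k(z)P:\Ran P\to\Ran P,\qquad z\in\C^+.
\]

\begin{lemma}\label{BS}
Let $k\le\infty$. Suppose that, on a domain in $\C^+$, multiplication by analytic invertible factors transforms $D_k(z)$ into $S(z)\oplus I$, where $S$ is an analytic matrix function and $\det S\not\equiv0$. Then the spectrum of $A_k+iP_kP:\cL_k\to\cL_k$ in this domain consists of the zeros of $\det S$, with the same multiplicities.
\end{lemma}
\begin{proof}
The operator $I+iR_k(z)P$ is block triangular with respect to $\Ran P\oplus\Ran Q$, with diagonal $(D_k(z),I)$. It is also block triangular with respect to $\cL_k\oplus\cL_k^\perp$, with diagonal $\big((A_k-z)^{-1}(A_k+iP_kP-z),I\big)$. Thus $A_k+iP_kP-z$ and $S(z)$ are analytically equivalent after extension by identity operators. Such an equivalence preserves invertibility and multiplicities; see \cite[Chapter XI]{GGK}.
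\end{proof}

\section{Perturbation of $\sigma_{\dis}(A)$}

Fix $\lambda\in\sigma_{\dis}(A)$ of multiplicity $\kappa$, and set
\[
z_0=\lambda+i,\qquad g=\dist\big(\lambda,\sigma(A)\setminus\{\lambda\}\big),\qquad\gamma=\frac{g^2}{1+g^2}.
\]
For a projection $P$ and a trial space $\cL_k$, we define
\begin{gather*}
\eps=\|QE(\{\lambda\})\|,\qquad\theta=\|P(R_k(z_0)-R(z_0))P\|,\\
\omega_k=\max\big\{|\langle(R_k(z_0)-R(z_0))u,u\rangle|:u\in\cL(\{\lambda\}),\ \|u\|=1\big\}.
\end{gather*}

\begin{theorem}\label{main}
Let $k\le\infty$, $\eps+\sqrt{\omega_k}\le\gamma/40$ and $\theta\le\gamma/4$. Then the spectrum of $A_k+iP_kP$ in the disc $|z-z_0|\le\gamma/64$ consists of exactly $\kappa$ eigenvalues. Each of them satisfies
\[
|\mu-\lambda-i|\le\frac{17}{\gamma}\big(\eps+\sqrt{\omega_k}\big)^2.
\]
\end{theorem}
\begin{proof}
Let $\varphi(x)=(x-\lambda)/(x-\lambda-i)$ and $\Phi=I+iR_k(z_0)$. Then $\Phi$ equals $\varphi(A_k)$ on $\cL_k$ and $I$ on $\cL_k^\perp$. Since $\Re\varphi=|\varphi|^2$ on $\R$, we have
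\begin{equation}\label{Phi}
\|\Phi x\|^2=\|\Phi^*x\|^2=\Re\langle\Phi x,x\rangle,\qquad\|\Phi\|\le1,\qquad\|\Phi-2\|\le2.
\end{equation}
For $u\in\cL(\{\lambda\})$ we have $\varphi(A)u=0$, and therefore $|\langle\Phi u,u\rangle|\le\omega_k\|u\|^2$.

Write $\Ran P=\mathcal M\oplus\mathcal N$, where $\mathcal M=P\cL(\{\lambda\})$ has dimension $\kappa$. Set
\[
\eta=\big(\eps+\sqrt{\omega_k}\big)(1-\eps^2)^{-1/2}<\gamma/32.
\]
A normalised $x\in\mathcal M$ has the form $u-Qu$, with $u\in\cL(\{\lambda\})$ and $\|u\|^2\le(1-\eps^2)^{-1}$. By \eqref{Phi},
\[
\|\Phi x\|=\|\Phi^*x\|\le\eta\quad\text{and}\quad|\langle\Phi x,x\rangle|\le\big(\omega_k+2\eps\sqrt{\omega_k}+\eps^2\big)\|u\|^2\le\eta^2.
\]
In particular, the compression of $\Phi$ to $\mathcal M$ has norm at most $2\eta^2$. A normalised $x\in\mathcal N$ is orthogonal to $\cL(\{\lambda\})$. Hence $\Re\langle\varphi(A)x,x\rangle\ge\gamma$ and $\Re\langle\Phi x,x\rangle\ge\gamma-\theta$.

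Let $z=z_0+w$ with $|w|\le\gamma/64$. The resolvent identity and $R_k(z_0)=i(I-\Phi)$ give
\[
\|I+iR_k(z)-\Phi\|\le2|w|,\qquad\|I+iR_k(z)-\Phi+iw(I-\Phi)^2\|\le2|w|^2.
\]
Also $(I-\Phi)^2-I=(\Phi-2)\Phi$. The blocks of $D_k(z)$ with respect to $\mathcal M\oplus\mathcal N$ therefore satisfy
\[
\|D_{11}+iw\|\le2\eta^2+2\eta|w|+2|w|^2,\quad\|D_{12}\|,\|D_{21}\|\le\eta+2|w|,\quad\Re D_{22}\ge\gamma/2.
\]
Thus $D_{22}$ is invertible, and Lemma \ref{BS} applies to the Schur complement $S=D_{11}-D_{12}D_{22}^{-1}D_{21}$. Moreover,
\[
\|S(z)+iw\|\le\frac4\gamma(\eta+2|w|)^2\le\frac{8\eta^2}{\gamma}+\frac{|w|}2.
\]
The right-hand side is less than $|w|$ when $16\eta^2/\gamma<|w|\le\gamma/64$. For these $w$, the matrix $-iw+t(S+iw)$ is invertible for all $t\in[0,1]$. By the argument principle, $\det S$ has exactly $\kappa$ zeros in the disc, and they all satisfy $|w|\le16\eta^2/\gamma$. The result follows.
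\end{proof}

For $k=\infty$ we have $\theta=\omega_k=0$, and the estimate can be made two-sided. Let $\eps_-$ be the minimum of $\|Qu\|$ over normalised $u\in\cL(\{\lambda\})$. If $\lambda$ is simple, then $\eps_-=\eps$.

\begin{theorem}\label{twosided}
Let $\eps\le\gamma/40$. Each eigenvalue $\mu$ of $A+iP$ with $|\mu-z_0|\le\gamma/64$ satisfies
\[
\frac{\gamma\eps_-^2}{6}\le1-\Im\mu\le|\mu-\lambda-i|\le\frac{\eps^2}{1-5\eps^2/g^2}.
\]
\end{theorem}
\begin{proof}
Let $w=\mu-z_0$ and $s=1-\Im\mu$. A normalised eigenvector $x$ satisfies $(A-\lambda-w)x=iQx$, so $\|Qx\|^2=s\le|w|$. Write $x=x_0+x_1$ with $x_0=E(\{\lambda\})x$. Projecting the equation, and using $|w|\le g/2$, we obtain
\[
|w|\,\|x_0\|\le\eps\sqrt s\quad\text{and}\quad\|x_1\|\le2\sqrt s/g.
\]
Hence $\|x_0\|^2\ge1-4|w|/g^2\ge15/16$ and $|w|\le\eps^2/\|x_0\|^2$. This gives $|w|\le16\eps^2/15$, and substituting back gives the upper bound. For the lower bound, we have
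\[
\eps_-\|x_0\|\le\|Qx\|+\|x_1\|\le(1+2/g)\sqrt s\quad\text{and}\quad(1+2/g)^2\le5/\gamma.\qedhere
\]
\end{proof}

It remains to estimate $\omega_k$ and $\theta$. In case (a), let $\epsilon_k$ be the largest $\fa$-distance from an $\fa$-normalised $u\in\cL(\{\lambda\})$ to $\cL_k$. In case (b), let
\[
\tilde\epsilon_k=\max_{u\in\cL(\{\lambda\}),\,\|u\|=1}\ \min_{v\in\cL_k}\big(\|u-v\|+\|(A-\lambda)(u-v)\|\big).
\]

\begin{lemma}\label{omega}
Let $(\cL_k)$ be admissible. Then $R_k(z)\to R(z)$ strongly for $z\in\C^+$. In case (a), $\omega_k\le5(\lambda-m+1)^3\epsilon_k^2$. In case (b), $\omega_k\le2\tilde\epsilon_k^2$.
\end{lemma}
\begin{proof}
Each $x\in\Dom(A)$ is a limit of vectors $x_k\in\cL_k$ with $A_kx_k\to Ax$. In case (b) this is clear. In case (a), take the $\fa$-orthogonal projection of $x$, which satisfies $(A_k-m+1)x_k=P_k(A-m+1)x$. With $f=(A-z)x$, we obtain
\[
R_k(z)f-x_k=R_k(z)\big(f-(A_k-z)x_k\big)\to0.
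\]

Now let $u\in\cL(\{\lambda\})$ be normalised, $v\in\cL_k$, $e=u-v$ and $C=A_k-\lambda$. On $\cL_k$ we have $\Phi=iC-iC(C-i)^{-1}C$. Furthermore, $\|\Phi v\|=\|\Phi^*v\|\le\|Cv\|$ and $\langle Cv,v\rangle=\fa[e]-\lambda\|e\|^2$. Expanding $u=v+e$ gives
\[
|\langle\Phi u,u\rangle|\le\big|\fa[e]-\lambda\|e\|^2\big|+\big(\|Cv\|+\|e\|\big)^2.
\]
In case (b), $Cv=-P_k(A-\lambda)e$ and the estimate follows. In case (a), set $\ell=\lambda-m+1$ and let $v$ be the $\fa$-orthogonal projection of $u$. Then $Cv=\ell P_ke$ and $\|e\|^2\le\|e\|_\fa^2\le\ell\epsilon_k^2$. The right-hand side is therefore at most $(\ell+(1+\ell)^2)\ell\epsilon_k^2\le5\ell^3\epsilon_k^2$.
\end{proof}

For $P=P_n$ of finite rank, Lemma \ref{omega} gives $\theta\to0$ as $k\to\infty$. Theorem \ref{main} then yields the error $\mathcal{O}((\eps_n+\epsilon_k)^2)$ of \cite{HS} in case (a), and the error $\mathcal{O}((\eps_n+\tilde\epsilon_k)^2)$ for an arbitrary self-adjoint operator in case (b). For indefinite operators, the graph norm cannot be replaced by the form norm.

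\begin{example}\label{indef}
On $\ell^2(\mathbb Z)$ let $Ae_j=je_j$ and $\lambda=0$. For $k\ge2$, let $\cL_k$ be spanned by the $e_j$ with $0<|j|<k$, together with
\[
v_k=\sqrt{1-s_k^2}\,e_0+s_k\frac{e_k+e_{-k}}{\sqrt2}\quad\text{and}\quad w_k=\frac{e_k-e_{-k}}{\sqrt2}.
\]
On the span of $v_k$ and $w_k$, the matrix of $A_k$ has zero diagonal and off-diagonal entries $ks_k$.

If $s_k=1/k$, then the spaces approximate every vector of $\Dom(\fa)$ in the graph norm of $|A|^{1/2}$. However, $(-1,1)\subset\rho(A_k)$. By Proposition \ref{encl}, no operator $A_k+iP_kP$ has an eigenvalue with $|\Re z|<\sqrt3/2$, so $\lambda$ is missed.

If $s_k=k^{-5/4}$, then (b) holds. Let $P$ project onto $e_0$, so that $\eps=0$. The eigenvalue near $i$ is $iy$, where $y(1-s_k^2-y)=k^2s_k^2$. The error is thus of exact order $k^{-1/2}$, as is $\tilde\epsilon_k^2$. The squared distance from $e_0$ to $\cL_k$ in the form norm is only of order $k^{-3/2}$.
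\end{example}

\section{Perturbation of $\sigma_{\ess}(A)$}

For orthogonal projections $P_n\to I$ strongly, we define the \emph{captured set}
\[
\Lambda=\big\{\lambda\in\R:\dist\big(\lambda+i,\sigma(A+iP_n)\big)\to0\big\}.
\]
This set is closed. By Theorem \ref{main} and Proposition \ref{encl},
\begin{equation}\label{between}
\overline{\sigma_{\dis}(A)}\subset\Lambda\subset\sigma(A).
\end{equation}
For fixed $n$ and admissible $(\cL_k)$, Lemmas \ref{BS} and \ref{omega} and Hurwitz's theorem show that the eigenvalues of $A_k+iP_kP_n$ in $\C^+$ converge locally to those of $A+iP_n$. Thus $\Lambda$ is the set which the method finds.

We will show that \eqref{between} is the only restriction on $\Lambda$. The first step is to realise a given matrix as the restriction of an operator $A_0+iP_0$ to an invariant subspace.

\begin{lemma}\label{extend}
Let $A_0$ be a Hermitian matrix, $V$ an isometry and $T$ a square matrix with $\Im T\ge1/2$. Suppose that
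\begin{equation}\label{moments}
V^*A_0V=\Re T\quad\text{and}\quad V^*A_0^2V=\Re(T^2-iT).
\end{equation}
Let $P_0$ be the orthogonal projection onto the range of $W=i(A_0V-VT)$. Then $P_0V=W$, $W^*W=\Im T$, and
\[
\sigma(A_0+iP_0)\subset\sigma(T)\cup\{z:\Im z\le1/2\}.
\]
\end{lemma}
\begin{proof}
Write $T=T_1+iT_2$ with $T_1,T_2$ Hermitian. By \eqref{moments}, $V^*W=T_2$ and $V^*A_0^2V=T_1^2-T_2^2+T_2$. Hence
\[
W^*W=V^*A_0^2V-T_1^2+(T_1-T)^*(T_1-T)=T_2.
\]
It follows that $W^*(V-W)=0$, so $P_0V=W$ and $(A_0+iP_0)V=VT$.

Let $y\perp\Ran V$ and $W\xi$ be normalised vectors. Then
\[
|\langle y,W\xi\rangle|^2\le1-\|V^*W\xi\|^2=1-\|T_2\xi\|^2\le1-\tfrac12\langle T_2\xi,\xi\rangle=\tfrac12.
\]
Thus $\|P_0y\|^2\le1/2$. The matrix $A_0+iP_0$ is therefore block triangular, with one diagonal block unitarily equivalent to $T$ and the other having imaginary part at most $1/2$.
\end{proof}

For the next three results, suppose that $\sigma_{\ess}(A)$ contains points $\xi_1<\xi_2<\xi_3$. Set
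\[
c=\min\big\{\tfrac14,\ \tfrac19(\xi_2-\xi_1)^2,\ \tfrac19(\xi_3-\xi_2)^2\big\},\qquad\Pi=\{z:\Im z>1-c\}.
\]

\begin{lemma}\label{block}
Let $x_0\in\R$ and $\eps>0$, and let $x_1,x_2$ be two of the $\xi_j$ which differ from $x_0$. There exist $N$, an orthogonal projection $P_0$ on $(\C^N)^3$, and a normalised vector $u$ in the first summand, such that $A_0=x_0I\oplus x_1I\oplus x_2I$ satisfies
\[
\|(I-P_0)u\|<\eps\quad\text{and}\quad\sigma(A_0+iP_0)\cap\Pi=\varnothing.
\]
\end{lemma}
\begin{proof}
For a real polynomial $p$ of degree at most two, set $\hat p(z)=p(z)-\frac i2p''z$. Then
\begin{equation}\label{phat}
\Re\hat p(x+iy)=p(x)+\tfrac12p''\,y(1-y).
\end{equation}
Let $p_0,p_1,p_2$ be the Lagrange polynomials for $x_0,x_1,x_2$, and set $m_j=\Re\hat p_j$. These functions are harmonic, and $\sum_jp(x_j)m_j=\Re\hat p$. Consider the open set
\[
\Omega=\{z:\Im z>1/2\text{ and }m_j(z)>0\text{ for }j=0,1,2\}.
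\]

Let $x(t)$ and $v(t)$ be the mean and variance of the probability measure with masses $1-t,t/2,t/2$ at $x_0,x_1,x_2$. We have $v(0)=0$ and $v(2/3)\ge(x_1-x_2)^2/9\ge c$. Let $t_*\in(0,2/3)$ be the first point with $v(t_*)=c(1-c)$. For $0<t\le t_*$, set
\[
z(t)=x(t)+i\Big(\tfrac12+\sqrt{\tfrac14-v(t)}\Big).
\]
By \eqref{phat}, the numbers $m_j(z(t))$ are the three masses. Hence $z(t)$ is a path in $\Omega$. Also $\Im z(t_*)=1-c$, and $\Im z(t)\to1$ as $t\to0$.

Fix a small $t>0$. Some simply connected subdomain of $\Omega$ contains both $z(t_*)$ and $z(t)$. Let $\psi$ map the unit disc conformally onto it, with $\psi(0)=z(t_*)$ and $\psi(\zeta_0)=z(t)$. Then $f(\zeta)=\psi(\zeta_0\zeta)$ is analytic near the closed unit disc and takes values in $\Omega$.

Denote by $[b]$ the $N\times N$ Toeplitz matrix with symbol $b$, and set
\[
T=[f],\qquad M_j=[m_j\circ f]\ge0.
\]
The matrix $T$ is triangular, so $\sigma(T)=\{z(t_*)\}$ and $T^2=[f^2]$. Furthermore, $\Im T=[\Im f]\ge1/2$ and
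\[
\sum M_j=I,\qquad\sum x_jM_j=\Re T,\qquad\sum x_j^2M_j=\Re(T^2-iT).
\]
Thus $V\xi=(M_0^{1/2}\xi,M_1^{1/2}\xi,M_2^{1/2}\xi)$ defines an isometry which satisfies \eqref{moments}. Lemma \ref{extend} provides $P_0$ with $\sigma(A_0+iP_0)\cap\Pi=\varnothing$.

Finally, let $\xi=N^{-1/2}(1,\dots,1)$, and let $u$ be the normalisation of $(M_0^{1/2}\xi,0,0)$. By Fej\'er's theorem, $\langle[b]\xi,\xi\rangle\to b(1)$ as $N\to\infty$ for continuous $b$. Hence
\begin{align*}
\|u-V\xi\|^2&=2-2\langle M_0\xi,\xi\rangle^{1/2}\to2-2\sqrt{1-t},\\
\|(I-P_0)V\xi\|^2&=1-\langle(\Im T)\xi,\xi\rangle\to1-\Im z(t).
\end{align*}
It suffices to take $t$ small and then $N$ large.
\end{proof}

Now fix a closed set $F$ with $\sigma_{\dis}(A)\subset F\subset\sigma(A)$. Let $Z\subset\Pi\setminus(F+i)$ be compact, let $F'\subset F$ be finite, and let $0<r\le1$. We call a finite-dimensional subspace of $\Dom(A)$ \emph{good} for $(Z,F',r)$ if its orthogonal projection $P$ satisfies
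\[
Z\subset\rho(A+iP)\quad\text{and}\quad\dist\big(y+i,\sigma(A+iP)\big)<r\quad\forall y\in F'.
\]
These conditions are stable under small changes of $P$ in norm, since the non-real spectrum consists of isolated eigenvalues of finite multiplicity.

\begin{lemma}\label{good}
Let $\cL\subset\Dom(A)$ be finite-dimensional and let $\delta>0$. There is a good space $\cL'$ with $\dist_A(u,\cL')\le\delta\|u\|$ for all $u\in\cL$.
\end{lemma}
\begin{proof}
Let $F_1=F'\cap\sigma_{\ess}(A)$. Choose disjoint closed discs of radius less than $\min\{r,c\}$, centred at the points of $F_1+i$. Let $Z'$ be the union of $Z$ and their boundary circles. Then $Z'$ is a compact subset of $\Pi\setminus(F_1+i)$. Choose $\tau$ so that $[-\tau,\tau]$ contains $F'$ and the $\xi_j$, and
\[
\|E(\R\setminus[-\tau,\tau])u\|_A\le\tfrac12\delta\|u\|\quad\forall u\in\cL.
\]
Set $K=\sigma_{\ess}(A)\cap[-\tau,\tau]$ and $\eps=\delta/(2\tau+4)$.

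Apply Lemma \ref{block} at each $x_0\in K$. If the block $x_0I$ is replaced by $yI$, with $y$ close to $x_0$, then the bound for the resolvent on $Z'$ at most doubles. Since $K$ is compact, there is one constant $M$ such that every $y\in K$ has a finite-dimensional triple $(A_y,P_y,u_y)$, with $u_y$ normalised, satisfying
\begin{gather*}
\sigma(A_y)\subset\{y,\xi_1,\xi_2,\xi_3\},\qquad A_yu_y=yu_y,\qquad\|(I-P_y)u_y\|<\eps,\\
\|(A_y+iP_y-z)^{-1}\|\le M\quad\forall z\in Z'.
\end{gather*}
We may assume that $M\ge2$ and $M\ge1/\dist(Z',F_1+i)$.

Fix $0<\eta<\min\{1/M,\dist(F'\setminus F_1,K)\}$. Choose a finite set $Y\subset K$, containing $F_1$ and the $\xi_j$, such that $U=\bigcup_{y\in Y}(y-\eta,y+\eta)$ contains $K$. Partition $U$ into sets $\Delta_y$ by assigning each point to a nearest $y\in Y$. Each $\Delta_y$ contains a neighbourhood of $y$, so $\dim\cL(\Delta_y)=\infty$. The set
\[
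\Sigma=\big(\sigma(A)\cap[-\tau,\tau]\big)\setminus U
\]
is a finite subset of $\sigma_{\dis}(A)$ which contains $F'\setminus F_1$. On $\cH_1=\cL(\Sigma)^\perp$, let $A'$ equal $y$ on each $\cL(\Delta_y)$ and equal $A$ on their orthogonal complement. Then $\|A'-A|_{\cH_1}\|\le\eta$.

For each $y\in Y$, choose an orthonormal basis of $E(\Delta_y)\cL$. For each basis vector $b$, embed a copy of $(A_y,P_y,u_y)$ isometrically in $\cH_1$, sending $u_y$ to $b$ and each eigenspace $\ker(A_y-x)$ into $\cL(\Delta_x)$. For each $y\in F_1$, also choose a line in $\cL(\Delta_y)$. Because the spaces $\cL(\Delta_x)$ are infinite-dimensional, all these copies and lines can be taken mutually orthogonal. They reduce $A'$. Let $P'$ act as $P_y$ on the copies, as the identity on the lines, and as zero on the rest of $\cH_1$.

The operator $A'+iP'$ is an orthogonal sum of blocks $A_y+iP_y$, scalars $y+i$ with $y\in F_1$, and a self-adjoint operator. Its resolvent is therefore bounded by $M$ on $Z'$. Since $\eta M<1$, the set $Z'$ stays in the resolvent set along the segment from $A'+iP'$ to $A|_{\cH_1}+iP'$. The Riesz projection of each circle thus remains non-zero. Set $P=E(\Sigma)+P'$. On $\cL(\Sigma)$, the spectrum of $A+iP$ is $\Sigma+i\subset F+i$. It follows that $\cL'=\Ran P$ is good.

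Let $u\in\cL$ and $u'=E(U\cup\Sigma)u$. Then $\|u-u'\|_A\le\delta\|u\|/2$. Orthogonality of the copies gives $\|u'-Pu'\|\le\eps\|u\|$. Both $u'$ and $\cL'$ lie in $\cL([-\tau-1,\tau+1])$, so $\|u'-Pu'\|_A\le(\tau+2)\eps\|u\|=\delta\|u\|/2$.
\end{proof}

\begin{theorem}\label{limits}
Let $\sigma_{\ess}(A)$ contain at least three points, and let $F$ be closed with $\sigma_{\dis}(A)\subset F\subset\sigma(A)$. There are trial spaces $\cL_1\subset\cL_2\subset\cdots\subset\Dom(A)$, whose union is a core for $A$, such that $\Lambda=F$. Moreover, every compact subset of $\Pi\setminus(F+i)$ lies in $\rho(A+iP_n)$ for all sufficiently large $n$.
\end{theorem}
\begin{proof}
Let $F_n$ be a finite $1/n$-dense subset of $F\cap[-n,n]$, and let
\[
Z_n=\{z:|z|\le n,\ \Im z\ge1-c+1/n,\ \dist(z,F+i)\ge1/n\}.
\]
Let $(u_j)$ be dense in $\Dom(A)$ with respect to the graph norm. Call a space \emph{$n$-good} if it is good for $(Z_n,F_n,1/n)$ and lies at graph distance less than $1/n$ from each of $u_1,\dots,u_n$. It suffices to find a nested sequence of $n$-good spaces.

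By Lemma \ref{good}, a $1$-good space exists. Suppose that we have an $n$-good space with basis $b_1^n,\dots,b_{N_n}^n$. There is an $r_n>0$ such that any vectors within graph distance $r_n$ of these are independent and span an $n$-good space. Apply Lemma \ref{good} to the span of this basis and $u_1,\dots,u_{n+1}$. We obtain an $(n+1)$-good space with a basis whose first $N_n$ vectors satisfy
\[
\|b_l^{n+1}-b_l^n\|_A\le2^{-n}\min\{r_1,\dots,r_n\}.
\]
For each $l$, the vectors $b_l^n$ converge in the graph norm to some $b_l$, and $\|b_l-b_l^n\|_A\le r_n$ for $l\le N_n$. Hence the nested spaces $\cL_n=\operatorname{span}\{b_1,\dots,b_{N_n}\}$ are $n$-good.
\end{proof}

In particular, if $\sigma_{\dis}(A)=\varnothing$, then the method can capture nothing at all.

\begin{corollary}\label{class}
Suppose that $\sigma_{\ess}(A)$ has at least three points, or that $A$ has no isolated eigenvalue of infinite multiplicity. Then the captured sets of admissible sequences are exactly the closed sets between $\sigma_{\dis}(A)$ and $\sigma(A)$. Every admissible sequence captures $\sigma(A)$ if and only if $\sigma_{\dis}(A)$ is dense in $\sigma(A)$.
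\end{corollary}
\begin{proof}
If there are at least three points, use \eqref{between} and Theorem \ref{limits}. Otherwise each point of the finite set $\sigma_{\ess}(A)$ is a limit of discrete eigenvalues, and \eqref{between} suffices.
\end{proof}

\begin{remark}
Three cannot be replaced by two in Theorem \ref{limits}. If $\sigma(A)=\{a,b\}$ and $P=P_n$ has finite rank, then
\[
\det D_\infty(z)=\prod_t\Big(1+\frac{it}{a-z}+\frac{i(1-t)}{b-z}\Big),
\]
where $t$ runs over the eigenvalues of $P_nE(\{a\})P_n$ on $\cL_n$. The extreme values of $t$ tend to $1$ and $0$, so $\Lambda=\{a,b\}$.
\end{remark}

\section{A trace formula}

In this section $\sigma(A)\ne\R$. We fix a real $a\in\rho(A)$ and set
\[
G=(A-a)^{-1},\qquad\beta(P)=\|QGP\|_2^2.
\]
Perturbation determinants are a standard tool for bounding the number of eigenvalues from above; see for example \cite{DHK}. Here we need a two-sided estimate.

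\begin{theorem}\label{trace}
Let $f\in C_c^2(\C^+)$. There is a constant $C$, depending only on $f$, $a$ and $\dist(a,\sigma(A))$, such that
\[
\Big|\sum_{z\in\sigma(A+iP)\cap\C^+}f(z)-\tr\big(Pf(A+i)P\big)\Big|\le C\beta(P)
\]
for every orthogonal projection $P$ with $PG$ compact and $\beta(P)<\infty$.
\end{theorem}
\begin{proof}
We may assume that $a=0$. Write $\beta=\beta(P)$, and let $C$ denote constants of the stated kind. Regard $G_1=PGP$ and $B=QGP$ as operators defined on $\Ran P$. Let $(\psi_j)$ be an orthonormal basis of $\Ran P$ with $G_1\psi_j=t_j\psi_j$. Set $\beta_j=\|B\psi_j\|^2$, so that $\sum\beta_j=\beta$. Set $z_j=i+1/t_j$, with $z_j=\infty$ and $f(z_j)=0$ if $t_j=0$. Until the last paragraph, suppose that $P$ has finite rank.

For $z\in\C^+$, the operators $Y=(I-zG)^{-1}$ and $Y_1=(I-zG_1)^{-1}$ have norm at most $|z|/\Im z$. Expanding $Y$ to second order in the off-diagonal part of $G$ gives
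\[
PYP=Y_1+z^2Y_1B^*YBY_1.
\]
Since $R(z)=(Y-I)/z$, the function $D=D_\infty$ satisfies
\[
D=D^0+K,\qquad D^0=I+iG_1Y_1,\qquad K=izY_1B^*YBY_1.
\]
The $\psi_j$ are eigenvectors of $(D^0)^{-1}$, with eigenvalues $1-i/(z_j-z)$. Set $u=\log|\det D/\det D^0|$. By Lemma \ref{BS} and the Poincar\'e--Jensen formula,
\begin{equation}\label{PJ}
\sum_{z\in\sigma(A+iP)\cap\C^+}f(z)-\sum_jf(z_j)=\frac1{2\pi}\int_{\C^+}u\,\Delta f.
\end{equation}
We will show that $\int_{\supp f}|u|\le C\beta$.

For an upper bound, we use cyclicity to write
\[
\frac{\det D}{\det D^0}=\det\big(I+izY\,BY_1(D^0)^{-1}Y_1B^*\big).
\]
Expanding $BY_1(D^0)^{-1}Y_1B^*$ in the basis $(\psi_j)$, and using $|\det(I+X)|\le e^{\|X\|_1}$, we obtain
\begin{equation}\label{upper}
u(z)\le\frac{|z|^4}{(\Im z)^3}\sum_j\beta_j\Big(1+\frac1{|z-z_j|}\Big).
\end{equation}
The function $1/|z|$ is locally integrable in the plane. Hence the integral of $u^+$ over a fixed compact subset of $\C^+$ is at most $C\beta$.

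For a lower bound, let $g=\dist(0,\sigma(A))$, $\gamma=g^2/(1+g^2)$ and $z_\pm=i(1\pm\gamma/4)$. As in the proof of Theorem \ref{main}, $\Re D(i)\ge\gamma$. Since $\|R(z_\pm)-R(i)\|\le\gamma/3$, it follows that $\|D(z_\pm)^{-1}\|\le2/\gamma$. Therefore
\begin{equation}\label{lower}
-u(z_\pm)=\log\big|\det\big(I-D(z_\pm)^{-1}K(z_\pm)\big)\big|\le\frac2\gamma\|K(z_\pm)\|_1\le C\beta.
\end{equation}

Choose an open rectangle, with horizontal and vertical sides and with closure in $\C^+$, which contains $\supp f$ and $z_\pm$. The line $\Im z=1$ cuts it into two open rectangles $\Omega_\pm\ni z_\pm$. All the finite $z_j$ lie on this line, so $u$ is subharmonic in $\Omega_\pm$. Let $\chi_\pm$ map $\Omega_\pm$ conformally onto the unit disc, with $\chi_\pm(z_\pm)=0$. By Schwarz reflection, $|\chi_\pm'|$ is bounded on $\Omega_\pm$ and bounded below away from the corners. In particular, it is bounded below on $\Omega_\pm\cap\supp f$. The sub-mean value inequality on the disc gives
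\[
\int_{\Omega_\pm}u^-|\chi_\pm'|^2\le\int_{\Omega_\pm}u^+|\chi_\pm'|^2-\pi u(z_\pm)\le C\beta,
\]
by \eqref{upper} and \eqref{lower}. Thus $\int_{\supp f}|u|\le C\beta$, and \eqref{PJ} is bounded by $C\beta$.

It remains to compare $\sum f(z_j)$ with the trace; this step is an inequality of Laptev \& Safarov \cite{LS}. The function $f_0(t)=f(i+1/t)$ vanishes near $t=0$ and has bounded second derivative. The spectral measure of $G$ at $\psi_j$ has mean $t_j$ and variance $\beta_j$. Taylor's theorem therefore gives
\begin{equation}\label{taylor}
|\langle f_0(G)\psi_j,\psi_j\rangle-f_0(t_j)|\le\tfrac12\|f_0''\|_\infty\beta_j.
\end{equation}
Since $f_0(G)=f(A+i)$, the theorem follows for finite rank.

If $P$ has infinite rank, then $t_j\to0$. Applying \eqref{taylor} to a smooth majorant of $|f_0|$ which vanishes near zero shows that $Pf(A+i)P$ is trace class. Let $P^{(l)}$ project onto the span of $\psi_1,\dots,\psi_l$. Then $\beta(P^{(l)})=\sum_{j\le l}\beta_j\le\beta$, and $\|(P-P^{(l)})G\|\to0$ by compactness. Hence $A+iP^{(l)}\to A+iP$ in the norm resolvent sense. The spectrum of $A+iP$ in $\C^+$ is discrete, so the eigenvalues converge locally, with multiplicities; see \cite[Section IV.3]{Kato}. The traces also converge, and we let $l\to\infty$.
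\end{proof}

\begin{corollary}\label{capture}
Let $P_n\to I$ strongly, with each $P_nG$ compact, and let $\lambda\in\sigma(A)$. If
\begin{equation}\label{folner}
\beta(P_n)=o\big(\tr P_nE(J)P_n\big)
\end{equation}
for every bounded open interval $J\ni\lambda$, then $\lambda\in\Lambda$. If $\sup_n\beta(P_n)<\infty$, then $\Lambda=\sigma(A)$.
\end{corollary}
\begin{proof}
Take $f\ge0$ supported in a small disc about $\lambda+i$, with $f=1$ on $J+i$ for some $J\ni\lambda$. By Theorem \ref{trace} and \eqref{folner}, the sum over the eigenvalues is positive for large $n$. For the second assertion, note that $\tr P_nE(J)P_n\to\infty$ when $\lambda\in\sigma_{\ess}(A)$, and use \eqref{between}.
\end{proof}

\begin{remark}\label{sharp}
The $o$ in \eqref{folner} cannot be replaced by $\mathcal O$. Let $\sigma(A)$ consist of three eigenvalues of infinite multiplicity, one of which is $\lambda$. In Lemma \ref{block}, with $x_0=\lambda$, we have $\rank P_0=N$ and $\|(\lambda-T)^{-1}\|\le2$. Since $m_0\circ f$ is harmonic,
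\[
\|E(\{\lambda\})P_0\|_2^2\ge\|M_0^{1/2}(\lambda-T)\|_2^2\ge\tfrac14\tr M_0=\tfrac14N(1-t_*)\ge N/12.
\]
Take $P_n\to I$ to be orthogonal sums of projections from Lemma \ref{block}, with enough extra summands for $x_0=\lambda$ that $\tr P_nE(\{\lambda\})P_n\ge\rank P_n/13$. Then $\beta(P_n)\le\|G\|^2\rank P_n=\mathcal O(\tr P_nE(\{\lambda\})P_n)$, and yet $\Lambda=\varnothing$.
\end{remark}

\section{Further examples}

\begin{example}
Let $A$ be a self-adjoint realisation of $-d^2/dx^2+V$ on $\R$ or $[0,\infty)$, with $V$ real and locally integrable, and suppose that $\sigma(A)\ne\R$. Let $P_n$ be multiplication by the characteristic function of $\{|x|\le X_n\}$, where $X_n\to\infty$. Local regularity shows that $P_nG$ is compact. Functions in the range of $(I-P_n)GP_n$ solve $-u''+Vu=au$ on each component of $\{|x|>X_n\}$. This range has dimension at most four, so $\beta(P_n)\le4\|G\|^2$. By Corollary \ref{capture}, $\Lambda=\sigma(A)$.

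For real potentials, this removes the decay and periodicity hypotheses from the inclusion result of \cite{Ste}. It also covers band edges and any spectral type, although it gives no rate.
\end{example}

\begin{example}
Let $A=-d^2/dx^2+V$ on $L^2(\R)$, with $V$ real and bounded. Let $\cL_n$ consist of the continuous piecewise linear functions on a mesh of $[-X_n,X_n]$, of width at most $h_n\le1$, which vanish at $\pm X_n$. Suppose that $X_n\to\infty$ and $h_n\to0$.

Choose $a$ with $V-a\ge1$. The kernel $w_y(x)$ of $G$ satisfies
\[
0\le w_y(x)\le\tfrac12e^{-|x-y|},\qquad w_y''=(V-a)w_y-\delta_y.
\]
Hence the measure $w_y''$ has total variation bounded uniformly in $y$. On a mesh cell $I$, the $L^2$ error of linear interpolation is at most $h_n^{3/2}|w_y''|(I)$. Allowing for the tails and the two end nodes, we obtain
\[
\|(I-P_n)w_y\|^2\le C\big(h_n^3+e^{-2(X_n-|y|)}\big),\qquad|y|\le X_n.
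\]
Integrating over $y$ gives $\beta(P_n)\le C(1+X_nh_n^3)$. Thus $\Lambda=\sigma(A)$ whenever $X_nh_n^3$ is bounded.

If $V-V_0\to0$ at infinity for a periodic $V_0$, then no relation between $X_n$ and $h_n$ is needed. Indeed, let $\lambda\in\sigma_{\ess}(A)$, which is the spectrum of the periodic operator, and let $J\ni\lambda$ be an open interval. Translate a smooth, compactly supported approximate eigenfunction of the periodic operator by multiples of the period. For some $c'>0$ and all large $n$, this gives at least $c'X_n$ orthonormal functions $\phi_l$ with
\[
\|(I-E(J))\phi_l\|\le\tfrac14\quad\text{and}\quad\|(I-P_n)\phi_l\|\le\tfrac14.
\]
Hence $\tr P_nE(J)P_n\ge\sum_l\|E(J)P_n\phi_l\|^2\ge c'X_n/4$, and \eqref{folner} holds. The same arguments apply on the half-line with a Dirichlet condition. In particular, the method captures the whole spectrum in \cite[Examples 6.2 \& 6.3]{HS}.
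\end{example}

\begin{example}
The hypothesis $\sigma(A)\ne\R$ is needed in Section 5. Let $A$ be multiplication by $x$ on $L^2(\R)$. Let $P_n$ project onto the span of the elements with $|j|\le n$ of the orthonormal basis
\[
e_j(x)=\pi^{-1/2}(x-i)^j(x+i)^{-j-1},\qquad j\in\mathbb Z.
\]
The Cayley transform $U=(A-i)(A+i)^{-1}$ is the bilateral shift, so $(I-P_n)(A+i)^{-1}P_n$ has rank one and norm $1/2$. For $z\in\C^+$, the resolvent $R(z)$ is a power series in $U^{-1}$ with constant term $-1/(z+i)$. Hence $D_\infty(z)$ is triangular, with diagonal entries $z/(z+i)\ne0$. The operators $A+iP_n$ therefore have no non-real spectrum.
\end{example}

\section{Conclusions and further research}

For discrete eigenvalues, the perturbation method superconverges for every self-adjoint operator and every admissible sequence of trial spaces. For the essential spectrum, its success depends on the trial spaces. It can fail completely, but it succeeds under condition \eqref{folner}.

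Corollary \ref{class} leaves one class of operators unclassified: those whose essential spectrum has at most two points, one of which is an isolated eigenvalue of infinite multiplicity. We have settled this case only when the spectrum consists of two points. We also do not know whether the finite element spaces in the magnetohydrodynamics problem \cite[Example 6.1]{HS} capture the whole essential spectrum.

\end{document}
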